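\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\cB}{\mathcal{B}}
\providecommand{\cD}{\mathcal{D}}
\providecommand{\cF}{\mathcal{F}}
\providecommand{\cT}{\mathcal{T}}
\providecommand{\trunc}[2]{\langle #1 \rangle_{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\EE}{\mathbb{E}}

\title{Diametric Theorems in Manhattan Lattices: \\ Odd, Even, and Mixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
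Kleitman's theorem determines the largest size of a subset of $\{0,1\}^n$ of diameter at most $d$. We solve the same problem for the Manhattan distance in every box $[q_1] \times \cdots \times [q_n]$, for all side lengths and all $d$.

Du and Kleitman showed in 1990 that a ball of radius $d/2$ is optimal except possibly for $\nu - 1$ values of $d$, where $\nu$ is the number of odd $q_j$, and they left these values open. We show that the answer to their question is negative: there are boxes in which no ball is optimal for $\lfloor \nu/3 \rfloor$ different diameters. The right candidates are \emph{truncated balls}, a one-parameter family of sets with an ordinary ball at one end. One of them is optimal in every box that has an even side.

The proof adapts a method of Filmus for the Hamming scheme. We pass to a weighted problem on the Boolean cube, and eliminate the odd sides one by one using a half-integrality argument. What remains is solved by the theorems of Katona and Harper.
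\end{abstract}

\section{Introduction} \label{sec:introduction}

\subsection{Background} \label{sec:background}

The diametric problem in a finite metric space asks how large a set can be if no two of its points are more than $d$ apart. The obvious candidates are the balls of radius $d/2$. Kleitman~\cite{Kleitman} proved that they are optimal in the Boolean cube. For $d < n$ the best center is a vertex if $d$ is even, and the midpoint of an edge if $d$ is odd. His result is equivalent to Katona's theorem~\cite{Katona} on $t$-intersecting families. Sets of bounded diameter are known in coding theory as anticodes, and are used there to bound the size of codes (see for example~\cite{Etzion}). Diametric theorems continue to be found in new spaces, such as the lattice of subspaces~\cite{LLY}.

One way of extending Kleitman's theorem to larger alphabets is to keep the Hamming distance. This problem was solved by Ahlswede and Khachatrian~\cite{AK} and by Frankl and Tokushige~\cite{FT}. Filmus~\cite{Filmus} generalized their result by trading the coordinates, one at a time, for weighted Boolean coordinates. At each step the normalized sizes of the fibers satisfy constraints of the form $v_x + v_y \leq 1$. They can therefore be rounded using the half-integrality of the stable set polytope, due to Nemhauser and Trotter~\cite{NT}. After the last step one is left with a weighted intersection problem.

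The other natural extension is to the Manhattan distance $\|x-y\|_1$ on a box $[q_1] \times \cdots \times [q_n]$. It was considered by Kleitman and Fellows~\cite{KF}, who studied cases in which the optimum is a ball. Du and Kleitman~\cite{DK} proved that if all $q_j$ are even then, for every $d$, some ball of radius $d/2$ is optimal (its center need not be a lattice point). If $\nu \geq 1$ of the $q_j$ are odd, they obtained the same conclusion for all but $\nu - 1$ values of $d$, and they left the question open for these values. Ahlswede, Cai and Zhang~\cite{ACZ} also solved the problem for most choices of the parameters, including the boxes in which all $q_j$ have the same parity (see also the monograph~\cite{AB}). Bollob\'as and Leader~\cite{BL} solved it for the grid $[q]^n$ and for the even torus. To the best of our knowledge, the problem for boxes with sides of both parities has remained open.

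\subsection{Our results} \label{sec:results}

We determine the maximum for every box and every diameter. Put the center of the box at the origin, and suppose that the even sides are the first $m \geq 1$. Let $m' = m$ if $d$ is even and $m' = m-1$ if $d$ is odd. The ball of radius $d/2$ around $\frac12(e_1 + \cdots + e_{m'})$ is described by the inequality
\[
 2\|x\|_1 \leq d + \sgn x_1 + \cdots + \sgn x_{m'}.
\]
If we truncate the sum of signs to an interval $[-k,k]$ then we obtain a different set, whose diameter is still at most $d$. We call it a \emph{truncated ball}. Our results are as follows.
\begin{enumerate}
 \item For every box with an even side and every $d$, some truncated ball is optimal (Theorem~\ref{thm:main}). This gives an explicit formula for the maximum (Corollary~\ref{cor:formula}).
 \item Ordinary balls do not suffice, even if arbitrary real centers are allowed. In $[2]^5 \times [3]^3$ the largest set of diameter~$8$ has $428$ points, while every ball of radius~$4$ contains at most $427$. There are boxes in which balls fail for $\lfloor \nu/3 \rfloor$ diameters (Theorem~\ref{thm:no-ball}). This answers the question of Du and Kleitman in the negative.
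 \item Every truncation level $k \geq 3$ is needed: it is the unique best level for some box (Proposition~\ref{pro:all-levels}).
\end{enumerate}
The same proof recovers the known cases, including boxes with no even side. We do not classify all optimal sets.

Our strategy is that of Filmus~\cite[Section~5]{Filmus}. The main obstacle to applying it is that the odd sides give rise to unequal weights, which depend on the lengths of the sides. We overcome it by taking fibers over \emph{two} Boolean coordinates at once. Such a fiber can be encoded by a single integer, and these integers satisfy constraints to which the half-integrality argument applies. The preliminary compression of each line towards its middle is standard, and compressions of this kind appear in the earlier work cited above.

\paragraph{Organization of the paper} Section~\ref{sec:main} states and proves the diametric theorem. Section~\ref{sec:balls} uses it to study when ordinary balls are optimal.

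\paragraph{Notation} We write $[n] = \{1,\ldots,n\}$, and $e_1,\ldots,e_n$ for the standard basis of $\RR^n$. For a set $E$ and a point $i \notin E$ we abbreviate $E \cup \{i\}$ to $E + i$. If $W(z)$ is a polynomial and $s \in \ZZ$, then $W[s]$ is the coefficient of $z^s$, and $W[{\leq} s] = \sum_{i \leq s} W[i]$. We write $W \succeq W'$ if $W[s] \geq W'[s]$ for all $s$. This relation is preserved under multiplication by a polynomial with non-negative coefficients. The sum of $r$ independent uniformly random signs is denoted $X_r$.

\section{The diametric theorem} \label{sec:main}

It is convenient to use coordinates in which the box is symmetric around the origin.

\begin{definition} \label{def:box}
 For $q \geq 2$, let $P_q = \{-\frac{q-1}{2}, -\frac{q-3}{2}, \ldots, \frac{q-1}{2}\}$. A \emph{box} is a set $Q = P_{q_1} \times \cdots \times P_{q_n}$ with the distance $\|x-y\|_1$. Side $j$ is \emph{even} or \emph{odd} according to the parity of $q_j$. We number the sides so that the even ones are $1,\ldots,m$, and we let $\nu = n-m$.

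 For an integer $d \geq 0$, let $M(Q,d)$ be the maximum size of a subset of $Q$ of diameter at most $d$. A subset attaining the maximum is \emph{optimal}. The \emph{ball} around $y \in \RR^n$ is $\{x \in Q : \|x-y\|_1 \leq d/2\}$.
\end{definition}

All distances in $Q$ are integers. The first $m$ coordinates of a point of $Q$ lie in $\ZZ + \frac12$, and so never vanish.

\begin{definition} \label{def:truncated}
 Suppose that $m \geq 1$. Let $\ell = d - m$, let $m' \in \{m-1,m\}$ and $t_0 \in \{0,1\}$ have the same parity as $\ell$, and let $K = \{t_0, t_0+2, \ldots, m'\}$. For $k \in K$, the \emph{truncated ball} of level $k$ is
\[
 \cT_k = \Bigl\{ x \in Q : 2\|x\|_1 \leq d + \trunc{\sgn x_1 + \cdots + \sgn x_{m'}}{k} \Bigr\},
 \qquad \text{where } \trunc{a}{k} = \max(-k,\min(k,a)).
\]
\end{definition}

Thus $m' = m$ exactly when $d$ is even, and $\cT_{m'}$ is the ball around $\frac12(e_1 + \cdots + e_{m'})$. Here is our main result.

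\begin{theorem} \label{thm:main}
 Let $Q$ be a box and let $d \geq 0$. If $m \geq 1$ then
\[
 M(Q,d) = \max_{k \in K} |\cT_k|.
\]

 If $m = 0$ and $q_n$ is the largest side, then the ball around the origin is optimal for even $d$, and the ball around $\frac12 e_n$ is optimal for odd $d$.
\end{theorem}

\paragraph{Organization of the section} Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:truncated} computes the sizes of truncated balls. Section~\ref{sec:weighted} translates the problem into a weighted one, from which Section~\ref{sec:odd} removes the odd sides. The proof is completed in Section~\ref{sec:all-odd} for $m = 0$ and in Section~\ref{sec:even} for $m \geq 1$.

\subsection{Proof overview} \label{sec:overview}

\paragraph{The weighted problem} After compressing towards the center, all that matters about a point is its set $E$ of negative coordinates and an integer that we call its height. A set of points is then described by the function $\sigma(E)$ giving the largest height allowed for each $E$. The diameter condition becomes $\sigma(E) + \sigma(E') + |E \cup E'| \leq d$, and the size of the set becomes a weighted sum over the Boolean cube.

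\paragraph{Half-integrality} Let $j$ be an odd side, and let $i$ be an even side or an odd side that is at least as long. Each fiber of $\sigma$ over the coordinates $i,j$ consists of four integers, and we may assume that it is determined by their sum $v$. The constraints take the form $v + v' \leq 4c$, and the weight of a fiber is convex at every odd value of $v$. Hence we may round all sums to even numbers. When this is done, $\sigma$ drops by exactly one in direction $j$, and so coordinate $j$ can be absorbed into the weights.

\paragraph{The even sides} When only even sides remain, all sets $E$ carry the same weight, and the level sets of $\sigma$ are complements of $t$-intersecting families. Katona's theorem bounds their sizes. This is not enough by itself, since the sizes enter the objective with coefficients of both signs. We use Harper's theorem to show that the ratio between the size of a level set and Katona's bound decreases with $t$. The objective is then a convex combination of the numbers $|\cT_k|$.

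\subsection{Truncated balls} \label{sec:truncated}

Throughout this subsection we assume that $m \geq 1$.

\begin{lemma} \label{lem:diameter}
 Every truncated ball has diameter at most $d$.
\end{lemma}
\begin{proof}
 Let $x,y \in \cT_k$, and let $a$ be the number of $j \leq m'$ such that $\sgn x_j = \sgn y_j$. For each such $j$ we have $|x_j - y_j| \leq |x_j| + |y_j| - 1$, and so $\|x-y\|_1 \leq \|x\|_1 + \|y\|_1 - a$. The sums of signs $S,S'$ of $x,y$ satisfy $S + S' \leq 2a$. Truncation is odd, non-decreasing and $1$-Lipschitz, so $\trunc{S}{k} + \trunc{S'}{k} \leq \max(0,S+S') \leq 2a$. Therefore $\|x\|_1 + \|y\|_1 \leq d + a$.
\end{proof}

The sizes of truncated balls are expressed using the following quantities.

\begin{definition} \label{def:psi}
 Let
\[
 W(z) = \prod_{j \leq m} (1 + z + \cdots + z^{q_j/2-1}) \prod_{j > m} (1 + 2z + \cdots + 2z^{(q_j-1)/2}).
\]
 For $t \in \{t_0, t_0+2, \ldots\}$, define
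\[
 \Psi(t) = W[{\leq} \tfrac{\ell+t}{2}] + W[{\leq} \tfrac{\ell-t}{2}], \qquad
 \kappa_t = 2^{m-m'} \sum_{0 \leq r \leq (m'-t)/2} \binom{m'}{r}.
\]
 For $t > t_0$, let $\Delta_t = \Psi(t) - \Psi(t-2) = W[\frac{\ell+t}{2}] - W[\frac{\ell-t}{2}+1]$.
\end{definition}

Here and below, $t$ always has the parity of $\ell$.

\begin{lemma} \label{lem:count}
 Let $u\colon 2^{[m]} \to \ell + 2\ZZ$ satisfy $u([m] \setminus E) = -u(E)$. The number of points $x \in Q$ such that $2\|x\|_1 \leq d + u(\{j \leq m : x_j < 0\})$ is
\[
 \sum_{E \subseteq [m]} W[{\leq} \tfrac{\ell+u(E)}{2}] = \frac12 \sum_{E \subseteq [m]} \Psi(|u(E)|) = 2^{m-1} \Psi(t_0) + \sum_{t > t_0} \Delta_t \, |\{E : u(E) \geq t\}|.
\]
\end{lemma}
\begin{proof}
 Once the signs of the first $m$ coordinates are fixed, the number of points with $\|x\|_1 = s + m/2$ is $W[s]$. This gives the first expression. The second follows by pairing each set with its complement. For the third, write $\Psi(|u(E)|) = \Psi(t_0) + \sum_{t_0 < t \leq |u(E)|} \Delta_t$. For $t > 0$, exactly half of the sets with $|u(E)| \geq t$ have $u(E) \geq t$.
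\end{proof}

Taking $u(E) = \trunc{m' - 2|E \cap [m']|}{k}$, we obtain the following formula.

\begin{corollary} \label{cor:formula}
 For $k \in K$,
\[
 |\cT_k| = 2^{m-1} \EE\bigl[\Psi(\min(|X_{m'}|,k))\bigr] = 2^{m-1} \Psi(t_0) + \sum_{t_0 < t \leq k} \Delta_t \kappa_t.
\]
\end{corollary}

\subsection{The weighted problem} \label{sec:weighted}

We now allow any $m \geq 0$.

\begin{definition} \label{def:height}
 For $a \in P_q$, let $\epsilon(a) = 1$ if $a < 0$ and $\epsilon(a) = 0$ otherwise. The \emph{height} $h(a)$ is the number of points $a' \in P_q$ with $\epsilon(a') = \epsilon(a)$ and $|a'| < |a|$. The \emph{rank} of $a$ is $\rho(a) = 2h(a) + \epsilon(a)$.

 For $x \in Q$, let $h(x) = \sum_j h(x_j)$ and $E(x) = \{j : x_j < 0\}$.
\end{definition}

The rank enumerates $P_q$ by the numbers $0,\ldots,q-1$, in the order $0,-1,1,-2,\ldots$ if $q$ is odd, and $\frac12,-\frac12,\frac32,\ldots$ if $q$ is even. By an \emph{initial segment} of $P_q$ we mean an initial segment of this order. Two points with the same $\epsilon$ are at distance $|h(a) - h(a')|$, and two points with different $\epsilon$ are at distance $h(a) + h(a') + 1$. Hence
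\begin{equation} \label{eq:rank}
 |a - a'| \leq h(a) + h(a') + \max(\epsilon(a),\epsilon(a')) = \Bigl\lceil \frac{\rho(a) + \rho(a')}{2} \Bigr\rceil.
\end{equation}

\begin{lemma} \label{lem:line}
 If $Y,Y' \subseteq P_q$ are non-empty then the largest distance between a point of $Y$ and a point of $Y'$ is at least $\lceil (|Y| + |Y'| - 2)/2 \rceil$. Equality holds if both are initial segments.
\end{lemma}
\begin{proof}
 The integers $\max Y - \min Y'$ and $\max Y' - \min Y$ add up to at least $|Y| + |Y'| - 2$. For initial segments, the matching upper bound follows from~\eqref{eq:rank}.
\end{proof}

The generating functions of the heights of the non-negative and of the negative points of $P_{q_j}$ are, respectively,
\[
 A_j = 1 + z + \cdots + z^{\lceil q_j/2 \rceil - 1}, \qquad B_j = 1 + z + \cdots + z^{\lfloor q_j/2 \rfloor - 1}.
\]
For an even side, $A_j = B_j$. For an odd side, $A_j = B_j + z^{(q_j-1)/2} = 1 + zB_j$, and $A_j + zB_j$ is the generating function of $|x_j|$.

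In the next definition, $N$ is the set of coordinates that have not yet been absorbed.

\begin{definition} \label{def:admissible}
 Let $N \subseteq [n]$. A function $\sigma\colon 2^N \to \ZZ$ is \emph{admissible} if
\[
 \sigma(E) + \sigma(E') + |E \cup E'| \leq d \quad \text{for all } E,E' \subseteq N.
\]
 Its \emph{weight} is
\[
 \wt(\sigma) = \sum_{E \subseteq N} W_{N,E}[{\leq} \sigma(E)], \qquad \text{where }
 W_{N,E} = \prod_{j \in E} B_j \prod_{j \in N \setminus E} A_j \prod_{j \notin N} (A_j + zB_j).
\]
 The maximum weight of an admissible function on $2^N$ is denoted $M_N$.
\end{definition}

\begin{lemma} \label{lem:compression}
 We have $M(Q,d) \leq M_{[n]}$.
\end{lemma}
\begin{proof}
 Among all optimal sets, let $\cF$ minimize $\sum_{x \in \cF} \sum_j \rho(x_j)$. Fix $j$, and replace the intersection of $\cF$ with each line in direction $j$ by the initial segment of the same size. By Lemma~\ref{lem:line} this does not increase the diameter, and so by minimality it does not change $\cF$. Thus $\cF$ is closed under decreasing the ranks of coordinates.

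 Let $x,y \in \cF$. By Lemma~\ref{lem:line}, for each $j$ there are $x'_j,y'_j$ of ranks at most $\rho(x_j),\rho(y_j)$ at distance $\lceil (\rho(x_j) + \rho(y_j))/2 \rceil$. The points $x',y'$ belong to $\cF$, and so the identity in~\eqref{eq:rank} gives
\[
 h(x) + h(y) + |E(x) \cup E(y)| = \|x' - y'\|_1 \leq d.
\]
 Let $\sigma(E)$ be the largest height of a point $x \in \cF$ with $E(x) = E$. If there is no such point, let $\sigma(E) = -n-d$. Then $\sigma$ is admissible. Since $W_{[n],E}[s]$ is the number of $x \in Q$ with $E(x) = E$ and $h(x) = s$, we have $|\cF| \leq \wt(\sigma)$.
\end{proof}

Increasing a function cannot decrease its weight. This lets us restrict attention to well-behaved functions.

\begin{definition} \label{def:regular}
 A function $\sigma\colon 2^N \to \ZZ$ is \emph{regular} if $\sigma(E) - 1 \leq \sigma(E+i) \leq \sigma(E)$ for all $E \subseteq N$ and $i \in N \setminus E$.
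\end{definition}

\begin{lemma} \label{lem:regular}
 \begin{enumerate}[(a)]
  \item For every admissible $\sigma$ there is a regular admissible $\tilde\sigma \geq \sigma$.
  \item Let $\sigma,\tau$ be regular functions on $2^N$ with $\sigma(E) + \tau(N \setminus E) \leq c$ for all $E$. Then $\sigma(E) + \tau(E') + |E \cup E'| \leq c + |N|$ for all $E,E'$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 For (a), take $\tilde\sigma(E) = \max_F (\sigma(F) - |E \setminus F|)$. This is a maximum of regular functions, and so is regular. It is admissible because $|E \cup E'| \leq |F \cup F'| + |E \setminus F| + |E' \setminus F'|$.

 For (b), let $\overline{E} = N \setminus E$. By regularity, $\tau(E') \leq \tau(E' \cap \overline{E}) \leq \tau(\overline{E}) + |\overline{E} \setminus E'|$, and $|\overline{E} \setminus E'| = |N| - |E \cup E'|$.
\end{proof}

\subsection{Half-integrality} \label{sec:odd}

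The following lemma is the central step of the proof. Its last part is the perturbation argument that proves the half-integrality of the stable set polytope~\cite{NT}, as used in~\cite[Section~5.1]{Filmus}.

\begin{lemma} \label{lem:absorb}
 Let $i,j \in N$ be distinct. Suppose that $q_j$ is odd, and that either $q_i$ is even or $q_i \geq q_j$. Then $M_N \leq M_{N \setminus \{j\}}$.
\end{lemma}
\begin{proof}
 We will need the relations
\begin{equation} \label{eq:relations}
 A_i \succeq B_i, \qquad A_j \succeq zB_j, \qquad B_i A_j \succeq A_i B_j.
\end{equation}
 The first two are clear. If $q_i$ is even then the third follows from $A_i = B_i$ and $A_j \succeq B_j$. If $q_j = 2a+1$ and $q_i = 2b+1$ with $b \geq a$, then $B_i A_j - A_i B_j = z^a B_i - z^b B_j = \sum_{a \leq s < b} z^s$.

 Let $\sigma$ be a regular admissible function of weight $M_N$, and let $N' = N \setminus \{i,j\}$. For $D \subseteq N'$, the \emph{fiber} of $\sigma$ at $D$ is
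\[
 \bigl(\sigma(D),\ \sigma(D+i),\ \sigma(D+j),\ \sigma(D+i+j)\bigr),
\]
 which we also view as a regular function on $2^{\{i,j\}}$. Let $v_D$ be the sum of its four entries. The polynomials used to weigh these entries are, in order,
\[
 U_\emptyset = A_i A_j R, \qquad U_i = B_i A_j R, \qquad U_j = A_i B_j R, \qquad U_{ij} = B_i B_j R,
\]
 where $R$ depends on $D$ and has non-negative coefficients. The weight of $\sigma$ is the sum of the weights of its fibers.

 \smallskip

 \textbf{Step 1: Standard fibers.} For $v \in \ZZ$, define a regular fiber $\pi(v)$ with sum $v$ by
\begin{align*}
 \pi(4s) &= (s+1,\ s,\ s,\ s-1), & \pi(4s+2) &= (s+1,\ s+1,\ s,\ s), \\
 \pi(4s+1) &= (s+1,\ s,\ s,\ s), & \pi(4s+3) &= (s+1,\ s+1,\ s+1,\ s).
\end{align*}
 Let $g_D(v)$ be the weight of $\pi(v)$ when it is placed at $D$.

 The only regular fibers not in this list are $(s,s,s,s)$ and $(s+1,s,s+1,s)$. Replacing the first by $\pi(4s)$ changes the weight by $U_\emptyset[s+1] - U_{ij}[s]$. Replacing the second by $\pi(4s+2)$ changes the weight by $U_i[s+1] - U_j[s+1]$. Both differences are non-negative by~\eqref{eq:relations}. Therefore
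\begin{equation} \label{eq:objective}
 M_N \leq \sum_{D \subseteq N'} g_D(v_D).
\end{equation}

 \smallskip

 \textbf{Step 2: The constraints.} For $D,D' \subseteq N'$, let $c_{D,D'} = d - 2 - |D \cup D'|$. Apply admissibility to the four pairs $D \cup C$ and $D' \cup (\{i,j\} \setminus C)$, where $C \subseteq \{i,j\}$, and add up. The result is
\begin{equation} \label{eq:constraints}
 v_D + v_{D'} \leq 4 c_{D,D'} \quad \text{for all } D,D' \subseteq N'.
\end{equation}

 Conversely, suppose that an integer vector $w$ satisfies~\eqref{eq:constraints}. We claim that the function $\sigma_w$ with fibers $\pi(w_D)$ is admissible. Inspecting the list, we see that each entry of $\pi(v)$ is non-decreasing in $v$. We also see that $\pi(4c-v)$ is obtained from $\pi(v)$ by reversing the order of the entries and subtracting each of them from $c$. Reversing the order corresponds to complementing $C$. Hence if $v + v' \leq 4c$, then entry $C$ of $\pi(v)$ and entry $\{i,j\} \setminus C$ of $\pi(v')$ add up to at most $c$. Lemma~\ref{lem:regular}(b), applied on $2^{\{i,j\}}$, now gives
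\[
 \sigma_w(D \cup C) + \sigma_w(D' \cup C') + |C \cup C'| \leq c_{D,D'} + 2 = d - |D \cup D'|
\]
 for all $C,C' \subseteq \{i,j\}$, which proves the claim.

 \smallskip

 \textbf{Step 3: Rounding.} The increments of $g_D$ are
\begin{align*}
 g_D(4s+1) - g_D(4s) &= U_{ij}[s], & g_D(4s+2) - g_D(4s+1) &= U_i[s+1], \\
 g_D(4s+3) - g_D(4s+2) &= U_j[s+1], & g_D(4s+4) - g_D(4s+3) &= U_\emptyset[s+2].
\end{align*}
 Since $A_j \succeq zB_j$, in each row the second increment is at least the first. In other words,
\begin{equation} \label{eq:convex}
 g_D(v-1) + g_D(v+1) \geq 2g_D(v) \quad \text{for every odd } v.
\end{equation}

 Let $\chi(v)$ be $1$ if $v \equiv 1 \pmod 4$, $-1$ if $v \equiv 3 \pmod 4$, and $0$ if $v$ is even. Define $w^\pm_D = v_D \pm \chi(v_D)$. Both vectors satisfy~\eqref{eq:constraints}. Indeed, if a constraint is tight then $\chi(v_D) + \chi(v_{D'}) = 0$. If it has slack~$1$ then exactly one of $v_D,v_{D'}$ is odd, and the left-hand side changes by~$1$. In any case the left-hand side changes by at most~$2$.

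 By~\eqref{eq:objective} and~\eqref{eq:convex}, the average of $\wt(\sigma_{w^+})$ and $\wt(\sigma_{w^-})$ is at least $M_N$. We have thus found an admissible function $\tau = \sigma_w$ of weight at least $M_N$ in which all $w_D$ are even.

 \smallskip

 \textbf{Step 4: Absorbing $j$.} The form of $\pi(4s)$ and $\pi(4s+2)$ shows that $\tau(E+j) = \tau(E) - 1$ for all $E \subseteq N \setminus \{j\}$. Since $W_{N \setminus \{j\},E} = W_{N,E} + zW_{N,E+j}$, we have
\[
 W_{N,E}[{\leq} \tau(E)] + W_{N,E+j}[{\leq} \tau(E)-1] = W_{N \setminus \{j\},E}[{\leq} \tau(E)].
\]
 So the restriction of $\tau$ to $2^{N \setminus \{j\}}$, which is admissible, has the same weight as $\tau$.
\end{proof}

\subsection{The case $m = 0$} \label{sec:all-odd}

Suppose that all sides are odd and that $q_n$ is the largest. Lemma~\ref{lem:compression}, followed by Lemma~\ref{lem:absorb} with $i = n$ and $j = 1,\ldots,n-1$, shows that $M(Q,d) \leq M_{\{n\}}$.

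An admissible function on $2^{\{n\}}$ satisfies $\sigma(\emptyset) \leq \lfloor d/2 \rfloor$ and $\sigma(\{n\}) \leq \lfloor (d-1)/2 \rfloor$. Hence $M_{\{n\}}$ is at most the number of points $x \in Q$ such that
\[
 x_n \geq 0 \text{ and } \|x\|_1 \leq \lfloor d/2 \rfloor, \qquad \text{or} \qquad x_n < 0 \text{ and } \|x\|_1 - 1 \leq \lfloor (d-1)/2 \rfloor.
\]
These points form the ball around the origin if $d$ is even, and the ball around $-\frac12 e_n$ if $d$ is odd. Up to a reflection, this proves the second part of Theorem~\ref{thm:main}.

\subsection{The case $m \geq 1$} \label{sec:even}

We use two classical theorems. A family is \emph{$t$-intersecting} if every two of its members, not necessarily distinct, have at least $t$ points in common.

\begin{proposition}[Katona~\cite{Katona}] \label{pro:katona}
 Let $1 \leq t \leq m$. A $t$-intersecting family of subsets of $[m]$ has at most $\sum_{r \leq (m-t)/2} \binom{m}{r}$ members if $m+t$ is even, and at most $2\sum_{r \leq (m-1-t)/2} \binom{m-1}{r}$ members if $m+t$ is odd.
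\end{proposition}

When $t$ has the parity of $\ell$, this bound is $\kappa_t$.

For $\cF \subseteq 2^{[m]}$, let $\Gamma(\cF)$ consist of all sets that differ from some member of $\cF$ in at most one point. In the \emph{simplicial order}, $E$ precedes $E'$ if $|E| < |E'|$, or if $|E| = |E'|$ and the smallest point of $E \mathbin{\triangle} E'$ lies in $E$.

\begin{proposition}[Harper~\cite{Harper}; see also~\cite{Bollobas}] \label{pro:harper}
 Among all families $\cF \subseteq 2^{[m]}$ of a given size, $|\Gamma(\cF)|$ is minimized by the initial segment of the simplicial order.
\end{proposition}

Harper's theorem implies that a family which meets Katona's bound expands no faster than any smaller family.

\begin{lemma} \label{lem:expansion}
 Let $t \in K$ with $t > t_0$. If $\cF \subseteq 2^{[m]}$ and $|\cF| \leq \kappa_t$ then $|\Gamma(\cF)|/\kappa_{t-2} \geq |\cF|/\kappa_t$.
\end{lemma}
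\begin{proof}
 Let $r = (m'-t)/2 < m'$ and $b_i = \sum_{s \leq i} \binom{m'}{s}$, so that $\kappa_t = 2^{m-m'} b_r$ and $\kappa_{t-2} = 2^{m-m'} b_{r+1}$. By log-concavity of the binomial coefficients, $b_i/\binom{m'}{i+1}$ is non-decreasing in $i$. Hence $b_{i+1}/b_i \geq b_{r+1}/b_r$ for $0 \leq i \leq r$.

 Consider first a family $\cD$ on $m'$ points which is closed under taking subsets, and whose members have size at most $r$. Let $\beta_i$ be the fraction of $i$-sets that belong to $\cD$. Double counting shows that the sets immediately above, or immediately below, a family of $i$-sets form at least as large a fraction of their level as the family does of its own. Therefore $\beta_0 \geq \cdots \geq \beta_r \geq \beta_{r+1} = 0$, and $\Gamma(\cD)$ contains at least a $\beta_i$ fraction of the $(i+1)$-sets. It follows that
\begin{equation} \label{eq:downset}
 |\Gamma(\cD)| \geq \sum_{i=0}^r (\beta_i - \beta_{i+1}) b_{i+1} \geq \frac{b_{r+1}}{b_r} \sum_{i=0}^r (\beta_i - \beta_{i+1}) b_i = \frac{b_{r+1}}{b_r} |\cD|.
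\end{equation}

 By Proposition~\ref{pro:harper} we may assume that $\cF$ is an initial segment, and in particular that it is closed under taking subsets. If $m' = m$ then its members have size at most $r$, and~\eqref{eq:downset} applies directly. If $m' = m-1$ then $\cF$ is contained in $\{E : |E \setminus \{1\}| \leq r\}$, which is the initial segment of size $\kappa_t$. In this case we apply~\eqref{eq:downset} to the two families $\{E \in \cF : 1 \notin E\}$ and $\{E \setminus \{1\} : 1 \in E \in \cF\}$ on $\{2,\ldots,m\}$, and add the results.
\end{proof}

The next lemma puts an admissible function into the form required by Lemma~\ref{lem:count}.

\begin{lemma} \label{lem:balanced}
 Some regular admissible function $\sigma$ on $2^{[m]}$ of weight $M_{[m]}$ satisfies $\sigma(E) + \sigma([m] \setminus E) = \ell$ for all $E$.
\end{lemma}
\begin{proof}
 For a function $f$ on $2^{[m]}$, let $f^*(E) = \ell - f([m] \setminus E)$. If $f$ is regular then so is $f^*$. Let $f$ be a regular admissible function of weight $M_{[m]}$. Admissibility gives $f \leq f^*$.

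 Let $\tau(E) = \lceil \ell/2 \rceil$ if $1 \notin E$ and $\tau(E) = \lfloor \ell/2 \rfloor$ if $1 \in E$. This function is regular, and $\tau^* = \tau$. Let $\sigma$ be the pointwise median of $f,\tau,f^*$. Pointwise minima and maxima preserve regularity, so $\sigma$ is regular. Moreover, $\sigma \geq f$, and $\sigma^*$ is the median of $f^*,\tau,f$, which is $\sigma$. Finally, $\sigma$ is admissible by Lemma~\ref{lem:regular}(b), since $\ell + m = d$.
\end{proof}

We are ready to finish the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m \geq 1$]
 Lemma~\ref{lem:diameter} shows that $M(Q,d) \geq \max_k |\cT_k|$. In the other direction, Lemma~\ref{lem:compression}, followed by Lemma~\ref{lem:absorb} with $i = 1$ and $j = m+1,\ldots,n$, shows that $M(Q,d) \leq M_{[m]}$.

 Let $\sigma$ be given by Lemma~\ref{lem:balanced}. Define $u = 2\sigma - \ell$ and $\cF_t = \{E : u(E) \geq t\}$. Since $W_{[m],E} = W$ for all $E$, Lemma~\ref{lem:count} gives
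\begin{equation} \label{eq:levels}
 M_{[m]} = 2^{m-1} \Psi(t_0) + \sum_{t > t_0} \Delta_t |\cF_t|.
\end{equation}

 If $E,E' \in \cF_t$ then admissibility gives $|E \cup E'| \leq d - \ell - t = m - t$. Hence for $t > t_0$ the complements of the members of $\cF_t$ form a $t$-intersecting family. It follows that $\cF_t = \emptyset$ for $t \geq m'+2$, and that $|\cF_t| \leq \kappa_t$ for $t_0 < t \leq m'$ by Proposition~\ref{pro:katona}.

 Let $\theta_t = |\cF_t|/\kappa_t$ for $t_0 < t \leq m'$, and put $\theta_{t_0} = 1$ and $\theta_{m'+2} = 0$. Since $\sigma$ is regular, $\Gamma(\cF_t) \subseteq \cF_{t-2}$. So Lemma~\ref{lem:expansion} shows that
\[
 1 = \theta_{t_0} \geq \theta_{t_0+2} \geq \cdots \geq \theta_{m'} \geq \theta_{m'+2} = 0.
\]
 Summing~\eqref{eq:levels} by parts and using Corollary~\ref{cor:formula}, we conclude that
\[
 M_{[m]} = \sum_{k \in K} (\theta_k - \theta_{k+2}) \, |\cT_k| \leq \max_{k \in K} |\cT_k|. \qedhere
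\]
\end{proof}

\section{When are balls optimal?} \label{sec:balls}

By Corollary~\ref{cor:formula}, the best truncation level is governed by the signs of the numbers $\Delta_t$. Section~\ref{sec:outside} shows that no two of them have opposite signs unless $d$ lies in a window of $\nu-1$ values. Section~\ref{sec:inside} shows that balls can fail inside the window, and Section~\ref{sec:levels} shows that the family of truncated balls cannot be thinned out to boundedly many levels.

\subsection{Outside the window} \label{sec:outside}

We first recover the positive result of Du and Kleitman~\cite{DK}.

\begin{corollary} \label{cor:window}
 Suppose that $m \geq 1$, and let $L = \sum_j \lfloor q_j/2 \rfloor$. If $d \leq L-1$ then the ball around $\frac12(e_1 + \cdots + e_{m'})$ is optimal. If $d \geq L+\nu-1$ then the ball around $\frac{t_0}{2} e_1$ is optimal.
\end{corollary}
\begin{proof}
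 Expand $W$ as the sum, over all sets $S$ of odd sides, of the polynomials $z^{|S|} \prod_{j \in S} B_j \prod_{j \notin S} A_j$. A product of symmetric unimodal polynomials with non-negative coefficients is symmetric and unimodal~\cite{Stanley}. The summand for $S$ has lowest degree $|S|$ and highest degree $L-m$, so its center is $(L-m+|S|)/2$.

 The number $\Delta_t$ is the difference of two coefficients of $W$ placed symmetrically around $(d-m+1)/2$. If $d+1 \leq L$ then the larger of the two indices is at least as close to every center as the smaller one, and so $\Delta_t \geq 0$ for all $t$. In this case $\cT_{m'}$ is optimal. If $d+1 \geq L+\nu$ then similarly $\Delta_t \leq 0$ for all $t$, and so $M(Q,d) = 2^{m-1}\Psi(t_0)$. By Lemma~\ref{lem:count}, this is the size of the ball around $\frac{t_0}{2} e_1$.
\end{proof}

\subsection{Inside the window} \label{sec:inside}

For the box $P_2^m \times P_3^\nu$, the diameters not covered by Corollary~\ref{cor:window} are $d = m + \ell$ with $\nu \leq \ell \leq 2\nu-2$. When $m$ is large, balls fail in the first third of this range.

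\begin{theorem} \label{thm:no-ball}
 Let $\nu \geq 3$ and $\nu \leq \ell \leq 4\nu/3 - 1$. Let $Q = P_2^m \times P_3^\nu$ and $d = m + \ell$. If $m$ is large enough in terms of $\nu$, then no optimal set is contained in a ball of radius $d/2$ around any point of $\RR^n$.

 For $\nu = \ell = 3$ the conclusion already holds for $m = 5$. In this case $M(Q,8) = 428$, and the largest ball has $427$ points.
\end{theorem}
\begin{proof}
 Here $W = (1+2z)^\nu$, so $\Psi$ does not depend on $m$. For $r \geq 0$ of the same parity as $\ell$, let $\psi_r = \EE[\Psi(|X_r|)]$. We first show that if some ball is optimal then
\begin{equation} \label{eq:ball-size}
 M(Q,d) = 2^{m-1} \psi_r \quad \text{for some } r \leq m.
\end{equation}

 Let $\cB$ be an optimal ball, with center $y$, and let $f(x) = \|x-y\|_1$. Moving each coordinate of $y$ to the nearest point of the convex hull of the corresponding side can only enlarge the ball, so we may assume that $y$ is in the convex hull of $Q$. A point $x \in Q$ with $f(x) < d/2+1$ is at distance less than $d+1$, hence at most $d$, from every point of $\cB$. By optimality, it belongs to $\cB$. So $f$ takes no value in the interval $(d/2,d/2+1)$. In particular, if $x \in \cB$ is at distance~$1$ from a point of $Q \setminus \cB$ then $f(x) = d/2$.

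 We claim that $2y \in \ZZ^n$. Suppose that $2y_j \notin \ZZ$. Let $a,a'$ be the two points of $P_{q_j}$ on either side of $y_j$, with $a$ the closer one, so that $\eta = |a'-y_j| - |a-y_j|$ lies in $(0,1)$. The slice $\{x \in Q : x_j = a\}$ contains a point of $Q$ closest to $y$, and so meets $\cB$. Its diameter is at least $m + 2\nu - 2 > d$, and so it is not contained in $\cB$. Hence it contains a point with $f = d/2$. Changing coordinate $j$ of this point to $a'$ gives a point with $f = d/2 + \eta$, which is impossible.

 Next, we may assume that $y_j = 0$ for all $j > m$. If $y_j = \pm 1$ then replacing $y_j$ by~$0$ changes the distances in coordinate $j$ from $0,1,2$ to $0,1,1$. If $y_j = \pm\frac12$ then we replace $y_j$ by~$0$, and at the same time switch $|y_1|$ between $0$ and $\frac12$. The six distances in the plane of coordinates $1,j$ then change in one of two ways:
\[
 (\tfrac12,\tfrac12,\tfrac32,\tfrac32,\tfrac32,\tfrac52) \mapsto (\tfrac12,\tfrac12,\tfrac32,\tfrac32,\tfrac32,\tfrac32)
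 \qquad \text{or} \qquad
 (1,1,1,1,2,2) \mapsto (0,1,1,1,2,2).
\]
 In all cases the size of the ball does not decrease, and so it remains optimal.

 By symmetry we may now take $y = \frac12(e_1 + \cdots + e_r)$ for some $r \leq m$. Since $\cB$ is neither empty nor all of $Q$, the function $f$ attains the value $d/2$, which forces $r$ to have the parity of $\ell$. Lemma~\ref{lem:count} now gives~\eqref{eq:ball-size}.

 \smallskip

 Let $\Psi_{\max} = \max_t \Psi(t)$. For $t > \ell$ we have $\Psi(t) = 3^\nu$, whereas $\Psi(\ell) = 3^\nu + 1$. Hence $\lim_{r\to\infty} \psi_r = 3^\nu < \Psi_{\max}$.

 We also have $\Psi(t_0) < \Psi(t_0+2)$. Indeed, if $\ell = 2s$ then $\nu \geq (6s+3)/4$, and so
\[
 \frac{W[s+1]}{W[s]} = \frac{2(\nu-s)}{s+1} > 1.
\]
 If $\ell = 2s+1$ then $\nu \geq 3(s+1)/2$, and so
\[
 \frac{W[s+2]}{W[s]} = \frac{4(\nu-s)(\nu-s-1)}{(s+1)(s+2)} \geq \frac{s+3}{s+2} > 1.
\]
 Since $|X_r| = t_0$ with positive probability, $\psi_r < \Psi_{\max}$ for every $r$. Altogether, $\sup_r \psi_r < \Psi_{\max}$.

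 On the other hand, for every fixed $k$, Corollary~\ref{cor:formula} shows that $|\cT_k|/2^{m-1} \to \Psi(k)$ as $m \to \infty$. Hence $M(Q,d)/2^{m-1} \to \Psi_{\max}$, and~\eqref{eq:ball-size} fails for large $m$. An optimal set contained in a ball would be equal to it, so this proves the first statement.

 \smallskip

 For $\nu = \ell = 3$ and $m = 5$ we have $W = 1 + 6z + 12z^2 + 8z^3$, and so $\Psi(1),\Psi(3),\Psi(5)$ equal $26,28,27$. Also, $\kappa_3 = 6$ and $\kappa_5 = 1$. Thus $|\cT_1|,|\cT_3|,|\cT_5|$ equal $416,428,427$, while $16\psi_1,16\psi_3,16\psi_5$ equal $416,424,427$. So $M(Q,8) = 428$ and~\eqref{eq:ball-size} fails. The ball $\cT_5$ has $427$ points.
\end{proof}

\subsection{The truncation levels} \label{sec:levels}

Finally, we show that the maximum in Theorem~\ref{thm:main} can be attained at any prescribed level $k \geq 3$, and nowhere else.

\begin{proposition} \label{pro:all-levels}
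 Let $k \geq 3$, $Q = P_{2k-4} \times P_2^{m-1} \times P_3^3$ and $d = m+k$. If $m$ is large enough then $|\cT_k| > |\cT_{k'}|$ for all $k' \in K \setminus \{k\}$.
\end{proposition}
\begin{proof}
 Let $b = k-2$. Here $\ell = k$, and $W = (1+2z)^3(1 + z + \cdots + z^{b-1})$ has degree $k$ and coefficient sum $27b$. Hence $\Psi(t) = 27b$ for $t > k$.

 Let $\delta(a) = 1$ if $1 \leq a \leq b$ and $\delta(a) = 0$ otherwise, and let $g(a) = \sum_{a' \leq a} \delta(a')$. For $0 \leq i \leq k/2$,
\begin{align*}
 W[{\leq} i] &= g(i+1) + 6g(i) + 12g(i-1) + 8g(i-2), \\
 27b - W[{\leq} k-i] &= 8g(i) + 12g(i-1) + 6g(i-2) + g(i-3).
\end{align*}
 Subtracting, we get
\[
 \Psi(k-2i) - 27b = \bigl(\delta(i+1) - \delta(i)\bigr) + \bigl(\delta(i-2) - \delta(i-1)\bigr).
\]
 This equals~$1$ for $i = 0$, and both brackets are non-positive for $1 \leq i \leq k/2$. Thus $\Psi(k) = 27b+1$, and $\Psi(t) \leq 27b$ for all $t \neq k$.

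 By Corollary~\ref{cor:formula}, $|\cT_{k'}|/2^{m-1} \leq 27b + \Pr[|X_{m'}| = k]$ for every $k' \neq k$. As $m \to \infty$ this bound tends to $27b$, while $|\cT_k|/2^{m-1}$ tends to $27b+1$.
\end{proof}

\end{document}
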